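\documentclass[aip,jmp,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\euc}{\mathfrak{e}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\done}{\hspace{.25in}$\square$}

\begin{document}
\title{The Motion of a Body in Arbitrary Classical Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weatherall [J. Math. Phys. \textbf{52}, 032502 (2011)] proved a Newtonian version of the Geroch-Jang theorem under the curvature condition $R^{ab}{}_{cd}=\mathbf{0}$, and suggested that the condition could be relaxed. We determine, in every classical spacetime, exactly which timelike curves can be followed, over each finite stretch, by arbitrarily thin conserved bodies of positive mass density. These curves are the geodesics if and only if $R^{ab}{}_{cd}=\mathbf{0}$. Without that condition both conclusions of Weatherall's theorem fail, even in a vacuum solution of the Newton-Cartan field equations. We also find a condition on the tension in the bodies that restores geodesic motion in all classical spacetimes, and show that it is sharp.
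\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

In general relativity one need not postulate that small free bodies move along timelike geodesics. Geroch and Jang \cite{GJ} derived this from the conservation of energy-momentum together with an energy condition, and Weatherall \cite{W} found a counterpart of their result in geometrized Newtonian gravitation. To state it, let $\gamma:I\rightarrow M$ be a smooth imbedded curve in a classical spacetime $(M,t_a,h^{ab},\nabla)$, and consider the following hypothesis.
\begin{quote}
(H) Every open set $O\supset\gamma[I]$ contains the support of a smooth symmetric field $T^{ab}$ on $M$, not identically zero, that is \emph{conserved} ($\nabla_aT^{ab}=\mathbf{0}$) and obeys the \emph{mass condition} ($T^{ab}t_at_b>0$ wherever $T^{ab}\neq\mathbf{0}$).
\end{quote}
\begin{thm}\label{W}
\emph{(\textbf{Weatherall} \cite{W})} Suppose that $M$ is four dimensional, oriented and simply connected, and that $R^{ab}{}_{cd}=\mathbf{0}$. If $\gamma$ satisfies \emph{(H)}, then up to parametrization it is a timelike geodesic.
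\end{thm}

The curvature condition has no analogue in the relativistic theorem. It says that space is flat and that gyroscopes at different places agree about what is non-rotating. It therefore excludes the generalized Newtonian theory of K\"unzle \cite{Kunzle} and Ehlers \cite{Ehlers}, which arises as a limit of general relativity and allows a Coriolis field that varies in space. Weatherall thought it likely that the condition could be relaxed (Ref.~\onlinecite{W}, Sec.~IV). It is retained in his later presentation of the theorem \cite{WCons}, and we know of no version without it. The relativistic theorem has meanwhile been extended in several directions \cite{EG,GW}, and the role of its energy condition has been clarified by counterexamples \cite{MalRemark,WRemark}.

The central result of this paper (Theorem \ref{main}) is a necessary and sufficient condition, valid in any classical spacetime, for a timelike curve to be \emph{traceable}, that is, for each of its compact segments to be followed by arbitrarily thin conserved bodies obeying the mass condition. The condition is that the acceleration be orthogonal, in an integrated sense, to a family of generalized Killing fields. We then prove three further things. (1) The traceable curves are the timelike geodesics if and only if $R^{ab}{}_{cd}=\mathbf{0}$ (Theorem \ref{iff}). (2) Geodesic motion is recovered in every classical spacetime if the tension per unit mass density in bodies of radius $r$ is $o(r^{-2})$. The threshold, expressed through a moment of the tension, is sharp wherever $R^{ab}{}_{cd}\neq\mathbf{0}$ (Theorem \ref{tension}). This yields a version of Theorem \ref{W} with no assumption on curvature or topology (Theorem \ref{global}). (3) Theorem \ref{W} itself becomes false when the curvature condition is deleted: there is a vacuum K\"unzle-Ehlers spacetime in which every timelike curve defined for all time satisfies (H), as do some curves that are not timelike (Theorem \ref{fail}).

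The mechanisms behind non-geodesic motion are known. They are the spin-curvature force of Mathisson and Papapetrou \cite{Mathisson,Papapetrou}, and the ``swimming'' in curved space of Wisdom \cite{Wisdom} and of Avron and Kenneth \cite{AK}. For equations of motion of point particles in Newton-Cartan theory see Duval and K\"unzle \cite{DK} and, for the spin force, Ref.~\onlinecite{BCG}. Harte and Dwyer \cite{HD} use local symmetries to constrain the forces on relativistic extended bodies, and our use of test fields follows the spirit of Geroch and Weatherall \cite{GW}. What is added here is the exact criterion, the sharp threshold, and the construction of smooth, exactly conserved bodies for every curve that meets the criterion.

Section \ref{sec-prelim} sets up the definitions, and section \ref{sec-main} contains the theorems. Section \ref{sec-disc} gives examples and describes the limits of the results. Appendix \ref{app-review} reviews the geometry we use, appendix \ref{app-div} treats the equation for the stress, and appendix \ref{app-proofs} proves the lemmas of section \ref{sec-main}.

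\section{Some preliminary definitions}\label{sec-prelim}

We work in a classical spacetime of any dimension $n+1\geq3$. Curves are smooth imbeddings of open intervals. In this section $\gamma:I\rightarrow M$ is timelike and parametrized by time, with tangent $u^a$ and acceleration $\alpha^a=u^b\nabla_bu^a$.

Near $\gamma$ we use Fermi coordinates $(t,x)$, described in appendix \ref{app-review}. The indices $i,j,k,l$ run from $1$ to $n$, and $0$ refers to $t$. The curve is $x=0$, the spatial distance from it is $|x|$, and
\begin{equation}\label{fermi}
t_a=\nabla_at,\qquad \Gamma^0_{\mu\nu}=0,\qquad \Gamma^i_{jk}(t,0)=\Gamma^i_{0j}(t,0)=0,\qquad \Gamma^i_{00}(t,0)=\alpha^i(t).
\end{equation}
We represent $T^{ab}$ by the triple $(\rho,p^i,s^{ij})=\sqrt{h}\,(T^{00},T^{0i},T^{ij})$, where $\sqrt h\,dx$ is the spatial volume element. Conservation then reads
\begin{gather}
\partial_t\rho+\partial_ip^i=0,\label{cont}\\
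\E^i(\rho,p,s):=\partial_tp^i+\Gamma^i_{00}\rho+2\Gamma^i_{0j}p^j+(D_ts)^i=0,\qquad (D_ts)^i:=\partial_js^{ij}+\Gamma^i_{jk}s^{jk}.\label{mom}
\end{gather}
Let $J=[t_0,t_1]\subset I$ and $B_r=\{|x|<r\}$, with $r$ small. Write $\D_r$ for the smooth functions on $J\times\R^n$ (scalar, vector, or symmetric-matrix valued) that vanish for $|x|\geq r$. Constants $C$, and those implicit in $O(\cdot)$, may depend on the spacetime, $\gamma$ and $J$, but not on $r$ or on the matter fields.

\begin{defn}
A \emph{body of radius $r$ over $J$} is a non-zero triple in $\D_r$ that is conserved and obeys the mass condition. The curve $\gamma$ is \emph{traceable} if over every compact interval $J\subset I$ there are bodies of arbitrarily small radius.
\end{defn}
By \eqref{cont} the mass $\int\rho\,dx$ of a body is a positive constant, which we normalize to $1$. For the same reason a timelike curve satisfying (H) is traceable: take $O=\{|x|<r(t)\}$ and restrict the field to $J$.

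If $\xi_a$ vanishes for $t$ near the ends of $J$, integration by parts gives, for any body over $J$,
\begin{equation}\label{weak}
\iint\left(\rho\,\nabla_0\xi_0+2p^j\nabla_{(0}\xi_{j)}+s^{ij}\nabla_{(i}\xi_{j)}\right)dx\,dt=0 .
\end{equation}
The mass condition gives no control over the size of $p$ or $s$. This singles out the fields $\xi_a$ for which only the first term survives.

\begin{defn}\label{def-sym}
A \emph{transient symmetry} along $\gamma$ is a finite sum $\xi_a=\sum_m b_m(t)\,\overset{m}{\xi}_a$, with the $\overset{m}{\xi}_a$ smooth near $\gamma[I]$ and the $b_m$ of bounded variation and compact support in $I$, such that on some neighborhood of $\gamma[I]$
\[\nabla_{(a}\xi_{b)}=f\,t_at_b\]
for some distribution $f$.
\end{defn}
In coordinates the requirement is that
\begin{align}
\partial_{(i}\xi_{j)}&=\Gamma^k_{ij}\xi_k,\label{S1}\\
\partial_t\xi_j+\partial_j\xi_0&=2\Gamma^k_{0j}\xi_k,\label{S2}
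\end{align}
and then $f=\partial_t\xi_0-\Gamma^k_{00}\xi_k$. Equation \eqref{S1} is Killing's equation on a slice of constant time, so at each time $\xi_j$ lies in a space of dimension at most $n(n+1)/2$. Equation \eqref{S2} can be solved for $\xi_0$ just in case the spatial 1-form
\begin{equation}\label{eta}
\eta_j=\partial_t\xi_j-2\Gamma^k_{0j}\xi_k
\end{equation}
is closed. Finding the transient symmetries is thus a linear problem for finitely many functions of time.

\begin{defn}
The \emph{tension} $\tau$ of a field obeying the mass condition is, at each point, the least non-negative number for which $T^{ab}+\tau h^{ab}$ is positive semi-definite. The \emph{tension moment} of a body of unit mass over $J$ is
\[\Lambda=\frac1{|J|}\int_J\int|x|^2\,\tau\sqrt h\,dx\,dt\in[0,\infty].\]
\end{defn}
Thus $\tau$ is the greatest principal tension in the local rest frame of the matter, or zero if there is none. It vanishes for dust and for fluids with non-negative pressure. If $\tau\leq\kappa\,T^{ab}t_at_b$ throughout a body of radius $r$, then $\Lambda\leq\kappa r^2$.

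\section{A general principle of motion}\label{sec-main}

We begin with three lemmas, whose proofs are in appendix \ref{app-proofs}. Let $\euc$ be the space of Euclidean Killing fields $z(x)=c+\Omega x$, with $\Omega$ antisymmetric, and give it the inner product with $|z|^2=|c|^2+|\Omega|^2$. For $G\in L^2(B_r;\R^n)$ define $\Pi^0G\in\euc$ by $\langle z,\Pi^0G\rangle=\int z\cdot G\,dx$. It records the net force and torque of the force density $G$. We write $\|G\|=r^{n/2}\|G\|_{L^2(B_r)}$, so that $\int|G|\,dx\leq C\|G\|$.

The first lemma says that a force density can be balanced by a stress if a slightly modified force and torque vanish.
\begin{lem}\label{stress}
For small $r$ there are injective linear maps $Z_t:\euc\rightarrow L^2(B_r;\R^n)$, smooth in $t\in J$, with adjoints $\Pi_t$, such that
\begin{equation}\label{Zest}
\|Z_tz-z\|_{L^2(B_r)}\leq Cr^{2+n/2}|z|,\qquad |\Pi_tG-\Pi^0G|\leq Cr^2\|G\| ,
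\end{equation}
and such that the following holds. If $G\in\D_r$ and $\Pi_tG(t)=0$ for all $t$, there is a symmetric $s\in\D_r$ with $D_ts=G$ and $\|s(t)\|\leq Cr\|G(t)\|$.

The lemma also holds over all of $I$, with locally uniform constants, if $r$ is a sufficiently small smooth positive function of $t$. Smoothness of $Z_t$ is then meant after rescaling to the unit ball.
\end{lem}

The second is the familiar fact that a Killing field is fixed by its value and first derivative at a point.
\begin{lem}\label{killing}
There are linear maps $P(t,x):\euc\rightarrow\R^n$, smooth near $\gamma[I]$, with $|P(t,x)z-z(x)|\leq C|x|^2|z|$ for $t\in J$, such that each distributional solution of \eqref{S1} on $\{t\}\times B_r$ equals $P(t,\cdot)z$ for some $z\in\euc$.
\end{lem}

The third shows how to absorb an unbalanced force and torque by displacing a body and changing its spin. Fix smooth, non-negative, radial functions $\varrho$ and $\chi$ of integral $1$, with $\varrho$ positive exactly on $B_1$ and $\chi$ supported in $B_{1/2}$. Put $\varrho_r=r^{-n}\varrho(x/r)$ and $\chi_r=r^{-n}\chi(x/r)$. There is a constant $c_0>0$ such that
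\begin{equation}\label{pos}
|y|\leq c_0r\quad\Longrightarrow\quad\varrho_r-y^j\partial_j\chi_r\geq\varrho_r/2 .
\end{equation}
For a vector $y(t)$ and an antisymmetric matrix $L(t)$, the pair
\[\delta\rho=-y^j\partial_j\chi_r,\qquad\delta p^i=\dot y^i\chi_r+L^{ij}\partial_j\chi_r\]
satisfies \eqref{cont}. Set $F[y,L]=\E(\delta\rho,\delta p,0)$.

\begin{lem}\label{correct}
For small $r$ and $G\in\D_r$, the equation $\Pi_t(G+F[y,L])=0$ is equivalent to a linear system
\begin{equation}\label{ode}
(\ddot y,\dot L)=M_r(t)\,(y,\dot y,L)+N_r(t)\,\Pi_tG ,
\end{equation}
whose coefficients are independent of $G$, smooth in $t$, and bounded uniformly in $r$. Suppose $(\rho,p,s)\in\D_r$ satisfies \eqref{cont} and $(y,L)$ solves \eqref{ode} with $G=\E(\rho,p,s)$. Then $(\rho+\delta\rho,\,p+\delta p,\,s+\delta s)$ is conserved for some $\delta s\in\D_r$ with $\|\delta s\|\leq Cr\|G+F[y,L]\|$ at each time.
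\end{lem}

We can now state the main theorem.

\begin{thm}\label{main}
Let $\gamma:I\rightarrow M$ be a timelike curve, with acceleration $\alpha^a$, in an arbitrary classical spacetime. Then $\gamma$ is traceable if and only if
\begin{equation}\label{law}
\int_\gamma\xi_a\alpha^a\,dt=0\qquad\text{for every transient symmetry $\xi_a$ along $\gamma$.}
\end{equation}
\end{thm}
\textbf{Proof.} Suppose first that $\gamma$ is traceable and that $\xi_a$ is a transient symmetry. Choose $J$ to contain the supports of the $b_m$ in its interior. The distribution $f$ is a finite sum of terms $\phi(t,x)\,d\nu(t)$, with $\phi$ smooth and $\nu$ a finite measure. For a body of small radius $r$, \eqref{weak} says that $\iint\rho f=0$. Since $\rho\geq0$ has unit integral, $\int\rho\phi\,dx=\phi(t,0)+O(r)$ uniformly in $t$. Letting $r\rightarrow0$, we find that $f=\partial_t\xi_0-\Gamma^k_{00}\xi_k$ integrates to zero along $\gamma$. Its first term contributes nothing, and \eqref{law} follows.

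Conversely, assume \eqref{law}, and fix $J$ and a small $r$. We proceed in four steps.

\textbf{Step 1:} Let $\mathcal A$ be the set of smooth $y:J\rightarrow\R^n$ for which $\varrho_r-y^j\partial_j\chi_r$ is the density of some conserved triple in $\D_r$, with no sign condition imposed. Define the vector space $\mathcal A_0$ in the same way, using the density $-y^j\partial_j\chi_r$. Write $y[G]$ for the $y$-part of the solution of \eqref{ode} with zero data at $t_0$. Lemma \ref{correct} gives three facts:
\begin{enumerate}
\item[(a)] $y_*:=y[\E(\varrho_r,0,0)]$ lies in $\mathcal A$, so that $\mathcal A=y_*+\mathcal A_0$;
\item[(b)] $y[\E(0,p,s)]\in\mathcal A_0$ for all $p,s\in\D_r$ with $\partial_ip^i=0$;
\item[(c)] the $y$-part of every homogeneous solution of \eqref{ode} lies in $\mathcal A_0$.
\end{enumerate}
Let $d=\inf_{y\in\mathcal A}\sup_J|y|$. It suffices to prove that $d\leq Cr^2$. For then, when $r$ is small, some $y\in\mathcal A$ has $|y|\leq c_0r$. The corresponding triple has positive density for $|x|<r$, by \eqref{pos}, and vanishes elsewhere, so it is a body.

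We may assume $d>0$. By the Hahn-Banach and Riesz theorems there is an $\R^n$-valued measure $\mu$ on $J$, of total variation $1$, that annihilates $\mathcal A_0$ and has $\int y_*\cdot d\mu=d$. We will build a transient symmetry from $\mu$.

\textbf{Step 2:} By variation of constants,
\[y[G](t)=\int_{t_0}^t\mathcal G(t,t')\,\Pi_{t'}G(t')\,dt' .\]
Here $\mathcal G(\cdot,t')z$ is the $y$-part of the homogeneous solution with $y(t')=0$ and $(\dot y,L)(t')=N_r(t')z$. So $\mathcal G$ is smooth, is bounded uniformly in $r$, and vanishes on the diagonal. Define
\[w(t')=\int_{[t',t_1]}\mathcal G(t,t')^*\,d\mu(t)\in\euc,\qquad X(t)=Z_tw(t).\]
Then $|w|\leq C$, and Fubini's theorem gives
\begin{equation}\label{dual}
\int_Jy[G]\cdot d\mu=\iint X_iG^i\,dx\,dt\qquad(G\in\D_r).
\end{equation}
Because $\mathcal G$ vanishes on the diagonal, $w(t_1)=0$ and $w$ is Lipschitz, with derivative $\int_{[t',t_1]}\partial_{t'}\mathcal G(t,t')^*d\mu(t)$ of bounded variation. By (c), $w(t_0)=0$ as well. Hence $w$ keeps this regularity when extended by zero outside $J$.

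\textbf{Step 3:} By (b) and \eqref{dual}, $\iint X\cdot\E(0,p,s)=0$ whenever $\partial_ip^i=0$. Take $p=0$. Since $X(t)$ is continuous in $t$, it solves \eqref{S1} on $B_r$ for every $t$. By Lemma \ref{killing}, $X(t)=P_tz(t)$, where $P_t:\euc\rightarrow L^2(B_r;\R^n)$ is the injective map $z\mapsto P(t,\cdot)z$. The formula $z=(P_t^*P_t)^{-1}P_t^*Z_tw$ shows that $z$, extended by zero, is also Lipschitz with derivative of bounded variation.

Next take $s=0$ and $p^i=\partial_jm^{ij}$, with $m^{ij}$ an arbitrary antisymmetric test field. This shows that the 1-form \eqref{eta}, with $\xi_j=X_j$, is closed on $B_r$ for almost every $t$. Therefore
\[\xi_j=X_j,\qquad\xi_0(t,x)=-\int_0^1\eta_j(t,\lambda x)\,x^j\,d\lambda\]
solves \eqref{S1} and \eqref{S2}. It is a linear combination of the components of $z$ and $\dot z$ with smooth coefficients, so it is a transient symmetry. By \eqref{law}, $\int_JX_i(t,0)\alpha^i\,dt=0$.

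\textbf{Step 4:} Since $P_tz=Z_tw$, Lemmas \ref{stress} and \ref{killing} give, at each time,
\[r^{1+n/2}|z-w|\leq C\|z-w\|_{L^2(B_r)}\leq Cr^{2+n/2}(|z|+|w|).\]
So $|z|\leq C$ for small $r$, and $X$ and its first two spatial derivatives are bounded uniformly in $r$. As $\varrho_r$ is even, \eqref{dual} and Taylor's theorem yield
\[d=\iint X_i\Gamma^i_{00}\,\varrho_r\,dx\,dt=\int_JX_i(t,0)\alpha^i\,dt+O(r^2)=O(r^2),\]
as required.\done

Our next aim is to decide when \eqref{law} is the geodesic equation. For this we need spinning bodies, together with an estimate of their tension.

\begin{prop}\label{spin}
Let $S^{ab}$ be an antisymmetric field along a timelike curve $\gamma$, with $t_aS^{ab}=\mathbf{0}$, and suppose that
\begin{equation}\label{MP}
\alpha^a=R^a{}_{bcd}u^bS^{cd},\qquad u^c\nabla_cS^{ab}=\mathbf{0}.
\end{equation}
Then over each $J$ there are bodies of every sufficiently small radius $r$, with $\limsup_{r\rightarrow0}\Lambda\leq C_n|S|^2$. The constant $C_n$ depends only on $n$.
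\end{prop}
\textbf{Proof.} The components $S^{ij}$ are constant, and \eqref{MP} says that $\alpha^i=2S^{jk}\partial_k\Gamma^i_{0j}(t,0)$. The triple $(\varrho_r,S^{ij}\partial_j\chi_r,0)$ satisfies \eqref{cont}, and its error in \eqref{mom} is
\[G^i=\Gamma^i_{00}\varrho_r+2\Gamma^i_{0j}S^{jk}\partial_k\chi_r .\]
By \eqref{fermi}, $\|G\|\leq C$. Integrating by parts and using that $\varrho_r$ and $\chi_r$ are even, we get
\[\langle z,\Pi^0G\rangle=z_i(0)\left(\alpha^i-2S^{jk}\partial_k\Gamma^i_{0j}(t,0)\right)+O(r^2|z|)=O(r^2|z|).\]
So $\Pi_tG=O(r^2)$ by \eqref{Zest}. The solution of \eqref{ode} with zero data therefore has $y,\dot y,\ddot y,L,\dot L=O(r^2)$, whence $\|F[y,L]\|=O(r)$. By \eqref{pos}, the corrected triple of Lemma \ref{correct} is a body, and it has $\int|s|\,dx=O(r)$.

Where $\rho>0$, positivity of $T^{ab}+\tau h^{ab}$ is equivalent to that of $s^{ij}+\tau\sqrt h\,h^{ij}-p^ip^j/\rho$. Hence $\tau\sqrt h\leq2(|s|+|p|^2/\rho)$ for small $r$. The momentum density is supported in $B_{r/2}$. There $\rho\geq r^{-n}/C_n$ and $|p|\leq C_nr^{-n-1}(|S|+O(r^2))$. After enlarging $C_n$, we obtain $\Lambda\leq C_n(|S|+O(r^2))^2+O(r^3)$.\done

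\begin{thm}\label{iff}
In any classical spacetime, every timelike geodesic is traceable. The converse holds if and only if $R^{ab}{}_{cd}=\mathbf{0}$. More precisely, through each point $q$ with $R^{ab}{}_{cd}\neq\mathbf{0}$ there passes a traceable curve whose acceleration at $q$ is not zero.
\end{thm}
\textbf{Proof.} Geodesics satisfy \eqref{law}. If $R^{ab}{}_{cd}=\mathbf{0}$, then $\Gamma^i_{jk}$ and $\Gamma^i_{0j}$ vanish throughout the Fermi coordinates of any timelike curve (appendix \ref{app-review}). So $\xi_j=v_j(t)$, $\xi_0=-\dot v_jx^j$ is a transient symmetry for every smooth $v$ of compact support, and \eqref{law} forces $\alpha^a=\mathbf{0}$.

Now fix $q$. Suppose that $R^a{}_{bcd}u^bS^{cd}=\mathbf{0}$ at $q$ for all $u^a$ with $t_au^a=1$ and all spacelike antisymmetric $S^{ab}$. In a basis consisting of one such $u^a$ and $n$ orthonormal spacelike vectors, this says that $R^i{}_{0jk}=R^i{}_{ljk}=0$. The first Bianchi identity then makes $R^i{}_{jk0}$ symmetric in $j,k$. It is antisymmetric in $i,j$, because $\nabla$ preserves $h^{ab}$. An array with both symmetries vanishes, and so $R^{ab}{}_{cd}=\mathbf{0}$ at $q$.

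Consequently, if $R^{ab}{}_{cd}\neq\mathbf{0}$ at $q$, there are initial values $u^a$ and $S^{ab}$ for which the right side of the first equation in \eqref{MP} is not zero. Solve the ordinary differential equations \eqref{MP} for a short time. They preserve $t_au^a=1$ and $t_aS^{ab}=\mathbf{0}$, since $t_aR^a{}_{bcd}=\mathbf{0}$. The resulting curve is traceable by Prop.~\ref{spin}.\done

The bodies just constructed spin faster as they shrink, and are held together by large tensions. Such tension turns out to be necessary for any departure from geodesic motion.

\begin{thm}\label{tension}
In any classical spacetime, a timelike curve is a geodesic if and only if over every $J$ there is a sequence of bodies with $r\rightarrow0$ and $\Lambda\rightarrow0$. Indeed, for each smooth $v:J\rightarrow\R^n$ vanishing near the ends of $J$, every body of small radius $r$ over $J$ satisfies
\begin{equation}\label{est}
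\left|\int_Jv_i\alpha^i\,dt\right|\leq C_v\left(r+\Lambda^{1/2}+\Lambda\right).
\end{equation}
On the other hand, if $R^{ab}{}_{cd}\neq\mathbf{0}$ at $q$ and $\lambda>0$, then some non-geodesic curve through $q$ is traceable by bodies with $\Lambda\leq\lambda$.
\end{thm}
\textbf{Proof.} For a geodesic, Prop.~\ref{spin} with $S^{ab}=\mathbf{0}$ supplies the bodies. The last assertion follows by taking the initial value of $S^{ab}$ small in the preceding proof. It remains to prove \eqref{est}, and we may assume $\Lambda<\infty$. Put
\[\tilde s^{ij}=s^{ij}+\tau\sqrt h\,h^{ij},\qquad e(t)=\int|x|^2\tr\tilde s\,dx,\qquad\theta(t)=\int|x|^2\tau\sqrt h\,dx .\]
By the definition of $\tau$, $\tilde s\geq0$ and $|p|^2\leq\rho\tr\tilde s$. Hence
\begin{equation}\label{CS}
\int|x||p|\,dx\leq e^{1/2},\qquad\int|x|^2|s|\,dx\leq C(e+\theta).
\end{equation}

We bound $e$ by a weighted virial identity. Let $W(t)=\int|x|^4\rho\,dx\leq r^4$. From \eqref{cont} and \eqref{mom},
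\[\ddot W=\int\left(\partial_i\partial_j|x|^4-\Gamma^k_{ij}\partial_k|x|^4\right)s^{ij}dx-\int\partial_k|x|^4\left(\Gamma^k_{00}\rho+2\Gamma^k_{0j}p^j\right)dx .\]
For small $r$, the matrix multiplying $s^{ij}$ lies between $3|x|^2\delta_{ij}$ and $13|x|^2\delta_{ij}$. Thus $\ddot W\geq3e-C\theta-Cr^3(1+e^{1/2})$, which implies $2e\leq\ddot W+C\theta+Cr^3$. Multiply by a non-negative cutoff that equals $1$ on the support of $v$ and vanishes near the ends of $J$, and integrate by parts twice. This gives
\begin{equation}\label{virial}
\int_{\operatorname{supp}v}e\,dt\leq C_v(r^3+\Lambda).
\end{equation}

Now let $c_{jkl}(t)=v_i\,\partial_l\Gamma^i_{jk}(t,0)$, and define
\[\xi_k=v_k+\tfrac12\left(c_{kjl}+c_{klj}-c_{jlk}\right)x^jx^l,\qquad\xi_0=-\dot v_jx^j .\]
Then $\partial_{(j}\xi_{k)}=c_{jkl}x^l$, and so by \eqref{fermi}
\[\nabla_{(j}\xi_{k)}=O(|x|^2),\qquad\nabla_{(0}\xi_{j)}=O(|x|),\qquad\nabla_0\xi_0=-v_i\alpha^i+O(|x|),\]
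with constants depending on $v$. Substituting in \eqref{weak} and using \eqref{CS} and \eqref{virial} gives \eqref{est}.\done

We return to hypothesis (H), where the curve is not assumed to be timelike. Case (a) of the next result is Theorem \ref{W} without its topological assumptions. Case (b) assumes nothing about the spacetime.

\begin{thm}\label{global}
Let $\gamma:I\rightarrow M$ be a curve satisfying \emph{(H)} in a classical spacetime. Suppose that either
\begin{enumerate}
\item[(a)] $R^{ab}{}_{cd}=\mathbf{0}$ on a neighborhood of $\gamma[I]$; or
\item[(b)] the fields in \emph{(H)} can be chosen with $\tau\leq\kappa\,T^{ab}t_at_b$, where $\kappa$ is a continuous function on $M$ that does not depend on $O$.
\end{enumerate}
Then up to parametrization $\gamma$ is a timelike geodesic.
\end{thm}
\textbf{Proof.} Suppose it is not. We will find an $O$ in which every permitted field vanishes, where ``permitted'' means conserved, obeying the mass condition and, in case (b), obeying the bound on $\tau$. Identify a tubular neighborhood $N$ of $\gamma[I]$ with $I\times\R^n$, so that $\gamma(\sigma)=(\sigma,0)$. Since $N$ is contractible, it carries a function $t$ with $\nabla_at=t_a$, and a parallel volume element.

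Call $\sigma\in I$ a \emph{cut} if $\gamma$ is timelike at $\sigma$ and, when parametrized by time, has non-zero acceleration there. Let $I_\sigma$ be a small open interval about a cut. We claim that there is a $\delta_\sigma>0$ such that any permitted field supported in $N$, whose support over $I_\sigma$ lies in $I_\sigma\times B_{\delta_\sigma}$, vanishes near $\{\sigma\}\times\R^n$. To see this, take Fermi coordinates over a short interval $J$ with $t(\gamma(\sigma))$ in its interior. For small $r$ there is no permitted body of radius $r$ over $J$, by Theorem \ref{iff} in case (a) and by \eqref{est} in case (b). For small $r$, too, the Fermi tube $J\times\bar B_{2r}$ lies in $I_\sigma\times\R^n$, and its compact shell $r\leq|x|\leq2r$ misses $\gamma[I]$. Choose $\delta_\sigma$ so that $I_\sigma\times B_{\delta_\sigma}$ misses the shell and $\{\sigma\}\times\bar B_{\delta_\sigma}$ lies in the interior of the tube. The restriction of the field to the tube is not a body, so it is zero. This proves the claim.

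Every component of the set where $\gamma$ is timelike contains a cut. Otherwise $\dot\gamma^b\nabla_b\dot\gamma^a=\beta\dot\gamma^a$ on the closure of the component in $I$, with $\beta$ continuous. Then $t_a\dot\gamma^a$ obeys a homogeneous linear equation and cannot reach zero. So the component is all of $I$, and $\gamma$ is a timelike geodesic up to parametrization, contrary to assumption. It follows that at each end of $I$ either cuts accumulate, or $t\circ\gamma$ is eventually monotone and has a limit in $[-\infty,\infty]$.

Choose a closed discrete set $K\subset I$ of cuts that accumulates at each end where cuts do, and that is non-empty unless $\gamma$ is everywhere spacelike. Choose the intervals $I_\sigma$, $\sigma\in K$, to form a locally finite family. Let $O=\{(\sigma,\zeta):|\zeta|<\delta(\sigma)\}$, with $0<\delta\leq1$ continuous. We take $\delta$ so small that $\delta\leq\delta_\sigma$ on $I_\sigma$ for each $\sigma\in K$, and that at each end where cuts do not accumulate, $t$ tends on $O$ to the same limit as $t\circ\gamma$.

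Let $T^{ab}$ be a permitted field supported in $O$, and let $I'$ be a component of $I\setminus K$. By the claim, the field $T'^{ab}$ that equals $T^{ab}$ over $I'$ and zero elsewhere is smooth and conserved on $N$. There is a $c\in[-\infty,\infty]$ such that $\phi(t)T'^{ab}$ has compact support in $N$ whenever $\phi$ vanishes near $c$. Indeed, if $I'$ reaches neither end of $I$, any $c$ will do. If it reaches one end, take the limit of $t$ there. If it reaches both, then $K$ is empty, and we take the constant value of $t\circ\gamma$. Integrating $\nabla_a(\phi(t)T'^{ab}t_b)$ over $N$ gives
\[\int_N\phi'(t)\,T'^{ab}t_at_b=0 .\]
We may take $\phi$ non-decreasing, with $\phi'>0$ at any prescribed value other than $c$. So $T'^{ab}t_at_b$ vanishes off the set $t=c$, and by continuity it vanishes everywhere. By the mass condition $T'^{ab}=\mathbf{0}$. Hence $T^{ab}=\mathbf{0}$, contradicting (H).\done

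Finally, (H) alone may place no restriction at all on the acceleration.

\begin{thm}\label{fail}
\emph{(a)} There is a spatially flat classical spacetime on $\R^4$, with $R_{ab}=\mathbf{0}$ and $R^a{}_b{}^c{}_d=R^c{}_d{}^a{}_b$, in which every curve $t\mapsto(t,q(t))$, $t\in\R$, satisfies \emph{(H)}. So does a curve that contains a spacelike segment.

\emph{(b)} In any classical spacetime, let $\gamma$ be a timelike curve with closed image. Suppose that for no $t$ does the slice through $\gamma(t)$ carry a non-zero parallel vector field near $\gamma(t)$. Then $\gamma$ satisfies \emph{(H)}.
\end{thm}
A parallel field lies in the kernel of the Ricci tensor of the slice. So the assumption on the slices in (b) holds whenever that tensor is non-degenerate, as it is when the slices are round spheres.

\textbf{Proof of (a).} Use Cartesian coordinates, with $t_a=\nabla_at$ and $h^{ij}=\delta^{ij}$. Let the non-zero Christoffel symbols be $\Gamma^i_{00}=-g_i$ and $\Gamma^i_{0j}=\Gamma^i_{j0}=-\frac12\epsilon_{ijk}\mathbf B_k$, where
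\begin{equation}\label{example}
\mathbf B=Ax,\qquad A=\diag(\lambda_1,\lambda_2,\lambda_3),\qquad\tr A=0,\qquad g_i=\tfrac16\lambda_i^2x_i^3\quad\text{(no sum)}.
\end{equation}
This is a spatially flat classical spacetime. Its Ricci tensor has components $R_{00}=\frac12|\mathbf B|^2-\dv g$, $R_{0j}=\frac12(\curl\mathbf B)_j$ and $R_{ij}=0$, all of which vanish. The condition $R^a{}_b{}^c{}_d=R^c{}_d{}^a{}_b$ reduces to $\dv\mathbf B=0$ and $\curl g=0$, which hold. Conservation is \eqref{cont} together with
\[\dv s=-G,\qquad G:=\partial_tp-\rho g-p\times\mathbf B .\]

Take $A=\diag(1,2,-3)$. Given $q$ and $O$, choose a smooth $r(t)>0$ such that the closed tube $|x-q(t)|\leq r(t)$ lies in $O$. Put
\[\rho=\varrho_{r(t)}(x-q(t)),\qquad p=\Big(\dot q+\frac{\dot r}{r}(x-q)\Big)\rho+\curl m,\qquad m_i=b_i\rho-(\beta_{ij}-b_iq_j)\partial_j\rho ,\]
with $b(t)$ and $\beta(t)$ to be chosen. Then \eqref{cont} holds, $\int m_i\,dx=b_i$, and $\int m_ix_j\,dx=\beta_{ij}$. For $z=c+\Omega x$ with $\Omega x=\omega\times x$, we have $\curl z=2\omega$ and
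\begin{equation}\label{curl}
\curl(\mathbf B\times z)=Ac+[A,\Omega]x,\qquad[A,\Omega]_{ij}=(\lambda_i-\lambda_j)\Omega_{ij}\quad\text{(no sum)}.
\end{equation}
Integration by parts therefore gives
\[\int z\cdot G\,dx=\ell_t(z)+2\omega\cdot\dot b-b\cdot Ac-\beta_{ij}[A,\Omega]_{ij},\]
where $\ell_t$ is linear in $z$, smooth in $t$, and independent of $b$ and $\beta$. Since $A$ is invertible, a smooth choice of $b$ makes this vanish whenever $\Omega=0$. Since the $\lambda_i$ are distinct, a smooth choice of $\beta$ then makes it vanish whenever $c=0$. So $G$ has no net force or torque. The operator $\mathcal S$ of appendix \ref{app-div}, translated and rescaled to the ball $|x-q(t)|\leq r(t)$, provides a smooth stress supported in the tube. The density is positive throughout the interior of the tube, and so (H) holds.

Next let $\vartheta:\R\rightarrow\R$ be smooth and non-decreasing, with $\vartheta=0$ on $[-1,1]$ and $\vartheta(\sigma)=\sigma$ for large $|\sigma|$. The imbedded curve $\sigma\mapsto(\vartheta(\sigma),\sigma,0,0)$ has a spacelike segment. Each of its neighborhoods contains the curve obtained by replacing $\vartheta(\sigma)$ with $(1-\varepsilon)\vartheta(\sigma)+\varepsilon\sigma$, for small $\varepsilon>0$. That curve is of the kind just treated, so the original one satisfies (H) too.

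\textbf{Proof of (b).} Given $O$, choose a smooth $r(t)>0$ so small that Lemma \ref{stress} applies and the tube $|x|\leq r(t)$ is a closed subset of $M$ contained in $O$. Let $V$ be the space of pairs $(\pi,\varsigma)$ of smooth fields with compact support in $B_1$, where $\pi$ is a divergence-free vector field and $\varsigma$ is symmetric-matrix valued. A hat will denote composition with $x\mapsto x/r(t)$.

For each $t$, the map $V\ni(\pi,\varsigma)\mapsto\Pi_t(\hat\pi+D_t\hat\varsigma)\in\euc$ is onto. For if $w$ is orthogonal to its range, then $Z_tw$ is both closed and Killing, hence parallel, hence zero; and so $w=0$. A finite dimensional subspace on which the map is bijective has the same property at nearby times. A partition of unity thus gives right inverses $Q_t:\euc\rightarrow V$, smooth in $t$, whose ranges over any compact interval lie in one finite dimensional space.

We look for a triple of the form $\rho=\varrho_{r(t)}$, $p=(\dot r/r)x\rho+\hat\pi$, $s=\hat\varsigma$, with $(\pi(t),\varsigma(t))\in V$. It satisfies \eqref{cont}, and
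\[\E(\rho,p,s)=\widehat{\dot\pi}+D_t\hat\varsigma+H_t[\pi(t)],\]
where $H_t$ is affine and smooth in $t$. Impose $(\dot\pi,\varsigma)=-Q_t\Pi_tH_t[\pi]$, with $\pi=0$ at one chosen time. On each compact interval this is a finite dimensional linear differential equation for $\pi$, so it has a smooth solution on all of $I$. Then $\Pi_t\E(\rho,p,s)=0$, and Lemma \ref{stress} supplies a further stress that makes the triple conserved. Extended by zero, it is the field required by (H).\done

\section{Discussion}\label{sec-disc}

Theorem \ref{main} yields laws of motion that lie between the geodesic equation and no law at all. The vacuum spacetimes \eqref{example} illustrate this. There the solutions of \eqref{S1} are $X=c(t)+\omega(t)\times x$, and the 1-form \eqref{eta} is $\partial_tX+\mathbf B\times X$. By \eqref{curl}, it is closed just in case
\[2\dot\omega+Ac=0\qquad\text{and}\qquad[A,\Omega]=0 .\]
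The curve $x=q(t)$ has acceleration $\alpha=\ddot q-g-\dot q\times\mathbf B$, and \eqref{law} becomes the following.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
$A$ & transient symmetries & traceable curves\\ \hline
$0$ & $X=c(t)$ & $\alpha=0$\\
$\diag(1,-1,0)$ & $X=\phi(t)e_3$ & $\alpha_3=0$\\
$\diag(1,1,-2)$ & $X=\dot\phi(t)e_3+\phi(t)\,e_3\times x$ & $\dot\alpha_3=q_1\alpha_2-q_2\alpha_1$\\
$\diag(1,2,-3)$ & $X=0$ & all
\end{tabular}
\end{center}
The third law is of third order. So \eqref{law} cannot in general be replaced by a pointwise condition on the acceleration.

These examples also show what the curvature condition does in Theorem \ref{W}. Weatherall uses it to construct a flat compatible derivative operator that agrees with $\nabla$ on the curve, and his proposal was to find such an operator more generally. In the spacetimes \eqref{example} one exists along every timelike curve: in Fermi coordinates $h^{ij}=\delta^{ij}$, and one may take $\Gamma^i_{00}=\alpha^i(t)$ as the only non-zero symbols. The conclusion fails nonetheless. When $R^{ab}{}_{cd}=\mathbf{0}$, the difference between the two operators couples only to the mass density, which has a sign. Otherwise it also couples to the momentum density or the stress, and the mass condition bounds neither.

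Lastly, traceability concerns compact segments, whereas (H) asks for one body along the whole curve. The latter can fail for reasons unrelated to acceleration. On $\R^4$, let $\Gamma^1_{00}=-x_1^2$ be the only non-zero Christoffel symbol. Then $R^{ab}{}_{cd}=\mathbf{0}$ and the $t$-axis is a geodesic. A field as in (H), supported in $|x|<1$, would have a bounded first moment $Y=\int x_1\rho\,dx$ with $\ddot Y=\int x_1^2\rho\,dx>0$ on all of $\R$, which is impossible. This is why Theorems \ref{main} and \ref{iff} are stated for traceability. For timelike curves, \eqref{law} is necessary for (H), and Theorem \ref{fail} gives sufficient conditions, but we do not claim a classification of the curves that satisfy (H). As in Ref.~\onlinecite{W}, all our bodies are test bodies.

\appendix

\section{Review of Classical Spacetimes}\label{app-review}

We follow the conventions of Malament \cite{Malament}. A classical spacetime consists of a connected manifold $M$ of dimension $n+1$, a nowhere vanishing field $t_a$, a positive semi-definite symmetric field $h^{ab}$ of rank $n$ with $h^{ab}t_b=\mathbf{0}$, and a torsion-free derivative operator $\nabla$ that annihilates both. All are smooth. A vector $v^a$ is spacelike if $t_av^a=0$, and timelike otherwise. Curvature is defined by $R^a{}_{bcd}v^b=-2\nabla_{[c}\nabla_{d]}v^a$ and $R_{ab}=R^c{}_{abc}$, and indices are raised with $h^{ab}$. Thus $R^{ab}{}_{cd}=\mathbf{0}$ says that the connection induced on the bundle of spacelike vectors is flat. The form $t_a$ is closed. Its integral hypersurfaces, the slices, are totally geodesic, and on them $\nabla$ is the Levi-Civita connection of the metric determined by $h^{ab}$.

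Given a timelike curve $\gamma$, let $e_1,\ldots,e_n$ be orthonormal spacelike vectors, parallel along it. \emph{Fermi coordinates} are defined on a neighborhood $\{|x|<r_0(t)\}$ by $(t,x)\mapsto\exp_{\gamma(t)}(x^ie_i)$. Geodesics with spacelike tangent stay in their slice, so $t_a=\nabla_at$, and hence $\Gamma^0_{\mu\nu}=0$. The $x^i$ are normal coordinates on each slice, so $\Gamma^i_{jk}(t,0)=0$. The frame is parallel, so $\Gamma^i_{0j}(t,0)=0$. This gives \eqref{fermi}, and also $R^i{}_{0jk}=\partial_k\Gamma^i_{0j}-\partial_j\Gamma^i_{0k}$ on $\gamma$. With $\sqrt h=(\det h^{ij})^{-1/2}$, compatibility gives $\Gamma^\mu_{\mu\nu}=\partial_\nu\log\sqrt h$, from which \eqref{cont} and \eqref{mom} follow.

If $R^{ab}{}_{cd}=\mathbf{0}$, the $e_i$ extend to parallel fields on the coordinate neighborhood, which is simply connected. These fields commute, and the integral curves of their constant linear combinations are geodesics. Hence $e_i=\partial/\partial x^i$, and $\Gamma^i_{jk}=\Gamma^i_{0j}=0$ throughout the neighborhood.

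\section{Stresses with Prescribed Divergence}\label{app-div}

We use the following theorem of Bogovski\u{\i}; see Costabel and McIntosh \cite{CM}, Sec.~3. There is a linear operator $\mathcal B$, bounded from $H^m_0(B_1)$ to $H^{m+1}_0(B_1;\R^n)$ for every integer $m\geq0$, such that $\partial_j\mathcal B^jf=f$ whenever $\int f\,dx=0$. Here $H^m_0(B_1)$ consists of the functions in the Sobolev space $H^m(\R^n)$ that are supported in $\bar B_1$.

Compactly supported symmetric solutions of the divergence equation are also well known; see, for instance, Delay \cite{Delay}. The form we need comes from Belinfante's symmetrization. For a vector field $G$, put
\[U^{ij}=\mathcal B^jG^i,\qquad Y^{ijk}=\mathcal B^kU^{[ij]},\qquad\mathcal S^{ij}G=U^{(ij)}+\partial_k\left(Y^{ikj}+Y^{jki}\right).\]
Then $\mathcal SG$ is symmetric, and $\mathcal S$ is bounded from $H^m_0$ to $H^{m+1}_0$ for all $m\geq0$. Suppose $\Pi^0G=0$. Then $\partial_jU^{ij}=G^i$, so $\int U^{[ij]}dx=-\int G^{[i}x^{j]}dx=0$, and therefore $\partial_kY^{ijk}=U^{[ij]}$. Since $Y^{jki}$ is antisymmetric in $j,k$,
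\[\partial_j\mathcal S^{ij}G=\partial_jU^{(ij)}+\partial_kU^{[ik]}=G^i .\]

\section{Supplementary proofs}\label{app-proofs}

\textbf{Proof of Lemma \ref{stress}.} Define $(\mathcal S_rG)(x)=r\,\mathcal S[G(r\,\cdot)](x/r)$ and $(K_tG)^i=\Gamma^i_{jk}(t,\cdot)\,\mathcal S_r^{jk}G$. On $L^2(B_r)$ the operator $\mathcal S_r$ has norm $O(r)$, so by \eqref{fermi} $K_t$ has norm $O(r^2)$. For small $r$ we may therefore set $Z_tz=(1+K_t^*)^{-1}z$. This map is injective and smooth in $t$, its adjoint is $\Pi_t=\Pi^0(1+K_t)^{-1}$, and \eqref{Zest} holds.

If $\Pi_tG=0$, put $G'=(1+K_t)^{-1}G$ and $s=\mathcal S_rG'$. Then $\Pi^0G'=0$, so $D_ts=G'+K_tG'=G$, and $\|s\|\leq Cr\|G\|$. The field $G'$ is a smooth function of $t$ with values in $L^2$, and $K_t:H^m_0\rightarrow H^{m+1}_0$ depends smoothly on $t$. By induction from $G'=G-K_tG'$, it is a smooth function of $t$ with values in every $H^m_0$. Hence $s\in\D_r$.

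If $r$ depends on $t$, rescale to the unit ball. There $K_t$ becomes $r(t)\,\Gamma^i_{jk}(t,r(t)\,\cdot)\,\mathcal S^{jk}$, which is again small and smooth in $t$, and the same argument applies.\done

\textbf{Proof of Lemma \ref{killing}.} The Killing operator has injective symbol, so distributional solutions of \eqref{S1} are smooth. The second covariant derivative of a Killing field $X$ is given by contracting $X$ with the curvature of the slice. So $(X_j,\nabla_iX_j)$ obeys a linear ordinary differential equation along each ray from the origin. For $z=c+\Omega x$, let $P(t,x)z$ be the value of $X$ at $x$ found by solving this equation with the initial data $X_j=c_j$ and $\nabla_iX_j=\Omega_{ji}$. This is smooth in $(t,x)$ and reproduces every Killing field on a ball. Since $\Gamma^i_{jk}(t,0)=0$, its first order Taylor polynomial at $x=0$ is $z(x)$.\done

\textbf{Proof of Lemma \ref{correct}.} We have
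\[F^i[y,L]=\ddot y^i\chi_r+\dot L^{ij}\partial_j\chi_r-\Gamma^i_{00}y^j\partial_j\chi_r+2\Gamma^i_{0j}\left(\dot y^j\chi_r+L^{jk}\partial_k\chi_r\right).\]
Pair this with $z=c+\Omega x$ and move the derivatives off $\chi_r$. The result is $c\cdot\ddot y-\Omega_{ij}\dot L^{ij}$, plus terms linear in $(y,\dot y,L)$ whose coefficients are bounded uniformly in $r$. Also
\[\|F[y,L]\|\leq Cr^{-1}\left(|y|+|\dot y|+|\ddot y|+|L|+|\dot L|\right).\]
By \eqref{Zest}, replacing $\Pi^0$ with $\Pi_t$ therefore changes each coefficient by $O(r)$. So the coefficient of $(\ddot y,\dot L)$ in $\Pi_tF[y,L]$ is within $O(r)$ of a fixed isomorphism onto $\euc$, and inverting it gives \eqref{ode}. For the last assertion, apply Lemma \ref{stress} to solve $D_t\,\delta s=-(G+F[y,L])$.\done

\begin{thebibliography}{99}
\bibitem{GJ} R. Geroch and P. S. Jang, ``Motion of a body in general relativity,'' J. Math. Phys. \textbf{16}, 65 (1975).
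\bibitem{W} J. O. Weatherall, ``The motion of a body in Newtonian theories,'' J. Math. Phys. \textbf{52}, 032502 (2011); arXiv:1010.0379.
\bibitem{Kunzle} H. P. K\"unzle, ``Covariant Newtonian limit of Lorentz space-times,'' Gen. Relativ. Gravit. \textbf{7}, 445 (1976).
\bibitem{Ehlers} J. Ehlers, ``\"Uber den Newtonschen Grenzwert der Einsteinschen Gravitationstheorie,'' in \emph{Grundlagenprobleme der modernen Physik} (Bibliographisches Institut, Mannheim, 1981).
\bibitem{WCons} J. O. Weatherall, ``Conservation, inertia, and spacetime geometry,'' Stud. Hist. Philos. Mod. Phys. \textbf{67}, 144 (2019); arXiv:1702.01642.
\bibitem{EG} J. Ehlers and R. Geroch, ``Equation of motion of small bodies in relativity,'' Ann. Phys. \textbf{309}, 232 (2004).
\bibitem{GW} R. Geroch and J. O. Weatherall, ``The motion of small bodies in space-time,'' Commun. Math. Phys. \textbf{364}, 607 (2018); arXiv:1707.04222.
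\bibitem{MalRemark} D. B. Malament, ``A remark about the `geodesic principle' in general relativity,'' in \emph{Analysis and Interpretation in the Exact Sciences} (Springer, 2012).
\bibitem{WRemark} J. O. Weatherall, ``A brief remark on energy conditions and the Geroch-Jang theorem,'' Found. Phys. \textbf{42}, 209 (2012).
\bibitem{Mathisson} M. Mathisson, ``Neue Mechanik materieller Systeme,'' Acta Phys. Pol. \textbf{6}, 163 (1937).
\bibitem{Papapetrou} A. Papapetrou, ``Spinning test-particles in general relativity. I,'' Proc. R. Soc. London A \textbf{209}, 248 (1951).
\bibitem{Wisdom} J. Wisdom, ``Swimming in spacetime: Motion by cyclic changes in body shape,'' Science \textbf{299}, 1865 (2003).
\bibitem{AK} J. E. Avron and O. Kenneth, ``Swimming in curved space or the Baron and the cat,'' New J. Phys. \textbf{8}, 68 (2006); arXiv:math-ph/0602053.
\bibitem{DK} C. Duval and H. P. K\"unzle, ``Dynamics of continua and particles from general covariance of Newtonian gravitation theory,'' Rep. Math. Phys. \textbf{13}, 351 (1978).
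\bibitem{BCG} A. Barducci, R. Casalbuoni, and J. Gomis, ``Non-relativistic spinning particle in a Newton-Cartan background,'' arXiv:1710.10970.
\bibitem{HD} A. I. Harte and D. Dwyer, ``Local symmetries as constraints on the motion of freely falling extended bodies,'' Phys. Rev. D \textbf{108}, 124005 (2023).
\bibitem{Malament} D. B. Malament, \emph{Topics in the Foundations of General Relativity and Newtonian Gravitation Theory} (University of Chicago Press, 2012), Ch.~4.
\bibitem{CM} M. Costabel and A. McIntosh, ``On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains,'' Math. Z. \textbf{265}, 297 (2010); arXiv:0808.2614.
\bibitem{Delay} E. Delay, ``Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications,'' arXiv:1003.0535.
\end{thebibliography}

\end{document}
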